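\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\CPP}{CPP}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathfrak{c}}

\title{The $(q,t)$-Borodin identity without Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Langer proved a $(q,t)$-analog of Borodin's product formula for cylindric plane partitions using Macdonald polynomials. We prove the identity, in its refined form, directly from the definition of the weight. When partitions are read by columns, adding a horizontal strip and removing one become the same operation, and two such operations commute by a short residue calculation. The only result quoted is the $q$-binomial theorem.
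\end{abstract}

\noindent\textbf{Keywords:} cylindric partitions, Borodin's identity, Pieri coefficients, commutation relations, non-intersecting lattice paths.

\section*{Introduction}

\subsection*{Summary of results}

Cylindric plane partitions are due to Gessel and Krattenthaler \cite{GK}, and the product formula which counts them is due to Borodin \cite{Bor}. The leading theorem of Langer's thesis \cite[Theorem 5.1.1]{Lan} is a $(q,t)$-analog of this formula. It contains the reverse plane partition identity of Okada \cite{Oka} and the Hall--Littlewood identity of Corteel, Savelief and Vuleti\'c \cite{CSV}. We give a new proof of this theorem, for every profile and with a separate variable for each diagonal. We do not treat the bijection for $q=t$ or the two independent later parts of the thesis.

The weight in the theorem is an explicit product over arms and legs, and the statement involves no symmetric functions. Nevertheless, the proofs known to us all pass through Macdonald polynomials. Langer uses the vertex operators of Garsia, Haiman and Tesler \cite{GHT}, and Koshida \cite{Kos} computes a trace on Fock space. In both cases the weight enters through the Pieri rules. Behind these rules stand the construction of the polynomials, their orthogonality, duality, and the evaluation and symmetry formulae \cite[VI.2--VI.6]{Mac}.

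All of this theory drops out of the proof below. Its place is taken by a telescoping product, an induction on the poles of one rational function, and a limit.

\subsection*{Earlier work}

Several of the ingredients are known, although we prove each of them.
\begin{itemize}
\item The formula for $\psi$ in Lemma \ref{pairs} is the conjugate of \cite[VI (6.13)]{Mac}. The reading of columns as lattice paths appears in \cite{Lan}.
\item Lemmas \ref{palindrome} and \ref{swap}, and the use of residues to prove them, are due to Ruijsenaars \cite{Rui}. They express the commutativity of his difference operators. Related arguments give Kawanaka's identity and several hypergeometric transformations \cite{LSW,BDKK}.
\item Proposition \ref{local} is the one-variable skew Cauchy identity \cite[VI.7, Example 6]{Mac}. The closest work to our derivation is that of Schreier-Aigner and Valencia-Porras \cite{SV}. By making the first row infinitely long, they relate conjectural probabilistic bijections for this identity and for the commutativity of two additions of strips, assuming that certain limits exist. We take a limit of the same kind on the sums themselves, where no assumption is needed. For the dual identity, with one vertical strip, a direct proof is due to Frieden and Schreier-Aigner \cite{FS}.
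\item Carrying a step around the cylinder, as in Section \ref{sec:proof}, is the method of \cite{Bor,Lan}.
\end{itemize}
Our contribution is to combine these into a proof which starts from the weight alone.

\subsection*{Outline}

Section \ref{sec:statement} contains the definitions and the statement. In Section \ref{sec:weight} we write both Pieri coefficients as the same product over pairs of columns. In Section \ref{sec:commutation} we prove the commutation relation, and in Section \ref{sec:proof} we deduce the theorem.

\section{The $(q,t)$-Borodin identity}\label{sec:statement}

\subsection{Arms, legs and horizontal strips}

The column lengths of a partition $\lambda$ form a sequence $\lambda'=(\lambda'_1,\lambda'_2,\ldots)$, which we pad with zeros. The box $(i,j)$ has arm length $\lambda_i-j$ and leg length $\lambda'_j-i$. Let
\[
b(a,l)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l},
\qquad
B_j(\lambda)=\prod_{i=1}^{\lambda'_j} b(\lambda_i-j,\lambda'_j-i).
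\]
We write $\one_S$ for the indicator sequence of a set $S$, and $\one$ for the sequence of all ones. We say that $\lambda/\mu$ is a \emph{horizontal strip}, and write $\mu\rightharpoonup\lambda$, if $\lambda'=\mu'+\one_C$ for some set of columns $C=C_{\lambda/\mu}$. The \emph{Pieri coefficients} are then defined by
\begin{equation}\label{eq:pieri}
\varphi_{\lambda/\mu}=\prod_{j\in C}\frac{B_j(\lambda)}{B_j(\mu)},
\qquad
\psi_{\lambda/\mu}=\prod_{j\notin C}\frac{B_j(\mu)}{B_j(\lambda)}.
\end{equation}

\subsection{Cylindric plane partitions}

Let $\pi=\pi_1\cdots\pi_T$ be a binary string. The set $\CPP(\pi)$ consists of the sequences of partitions $\cc=(\mu^0,\ldots,\mu^T)$ with $\mu^0=\mu^T$ such that $\mu^{k-1}\rightharpoonup\mu^k$ when $\pi_k=1$, and $\mu^k\rightharpoonup\mu^{k-1}$ when $\pi_k=0$. The weight of $\cc$ is
\[
W_\cc=\prod_{\pi_k=1}\varphi_{\mu^k/\mu^{k-1}}\prod_{\pi_k=0}\psi_{\mu^{k-1}/\mu^k}.
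\]

\subsection{Statement}

Let $(a;q)_k=\prod_{0\le i<k}(1-aq^i)$. The $q$-binomial theorem \cite[(1.3.2)]{GR} states that
\begin{equation}\label{eq:K}
K(z):=\frac{(tz;q)_\infty}{(z;q)_\infty}=\sum_{k\ge0}\frac{(t;q)_k}{(q;q)_k}\,z^k .
\end{equation}
Put $w=z_1\cdots z_T$, and
\[
z_{ij}=\begin{cases} z_i\cdots z_{j-1} & \text{if } i<j,\\ z_i\cdots z_T\,z_1\cdots z_{j-1} & \text{if } i>j.\end{cases}
\]

\begin{theorem}[Langer]\label{main}
For every binary string $\pi$ of length $T\ge 1$ we have, in $\mathbb{Q}(q,t)[[z_1,\ldots,z_T]]$,
\[
\boxed{\sum_{\cc\in\CPP(\pi)}W_\cc\,z_1^{|\mu^1|}\cdots z_T^{|\mu^T|}
=\prod_{n\ge0}\Bigl(\frac1{1-w^{n+1}}\prod_{\pi_i>\pi_j}K(z_{ij}w^n)\Bigr)}
\]
where the inner product is over all ordered pairs $(i,j)$ with $\pi_i=1$ and $\pi_j=0$.
\end{theorem}

This is the refined identity of \cite{Lan}, with the steps numbered from $1$. The unrefined identity is the case $z_1=\cdots=z_T=z$, in which $z_{ij}$ becomes $z^{j-i}$ for $i<j$ and $z^{j-i+T}$ for $i>j$.

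\section{The Macdonald weight}\label{sec:weight}

\subsection{Notation}

Consider the rational function
\[
h(u)=\frac{(1-u/q)(1-qu/t)}{(1-u)(1-u/t)}.
\]
By inspection it satisfies
\begin{equation}\label{eq:h}
h(q)=0,\qquad h(0)=h(\infty)=1,\qquad h(t/u)=h(u),
\end{equation}
and, for $a\ge1$ and $l\ge0$,
\begin{equation}\label{eq:tel}
h(q^at^{l+1})=\frac{b(a-1,l)}{b(a,l)}.
\end{equation}
In this section and the next, limits are taken $q$-adically in $\mathbb{Q}(t)((q))$, which contains $\mathbb{Q}(q,t)$. Both sides of \eqref{eq:tel}, and $b(a,l)$ itself, tend to $1$ as $a\to\infty$. We set $b(\infty,l)=1$.

We regard a finite or infinite integer sequence $\nu$ as the heights of a family of particles. In one \emph{step}, the particles in a set $S$ move up by one and the others rest. We give this step the weight
\[
\boxed{A(\nu,S)=\prod_{\substack{j<m\\ j\notin S,\ m\in S}}h(y_j/y_m),\qquad y_j=q^{-j}t^{\nu_j}.}
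\]
No ratio of two different $y_j$ is a pole of $h$, since each contains a non-zero power of $q$. Adding a constant to $\nu$ does not change $A(\nu,S)$.

\subsection{Pieri coefficients}

To add a horizontal strip is to move the columns in $C$. To remove it is, up to adding a constant, to move the columns in the complement $C^c=\{1,2,\ldots\}\setminus C$. The weights agree with this description.

\begin{lemma}\label{pairs}
If $\mu\rightharpoonup\lambda$ and $C=C_{\lambda/\mu}$, then
\[
\psi_{\lambda/\mu}=A(\mu',C),\qquad \varphi_{\lambda/\mu}=A(\lambda',C^c).
\]
\end{lemma}

\begin{proof}
For a weakly decreasing infinite sequence $\nu$ and $l\ge0$, let
\[
a_{jl}(\nu)=\#\{m>j:\nu_m\ge\nu_j-l\}.
\]
This is unchanged by adding a constant to $\nu$. For $l<\lambda'_j$, the number $a_{jl}(\lambda')$ is the arm length of the box of $\lambda$ in column $j$ with leg length $l$. For $l\ge\lambda'_j$ it is infinite. Hence $B_j(\lambda)=\prod_{l\ge0}b(a_{jl}(\lambda'),l)$.

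Let $(\nu,S)$ be either $(\mu',C)$ or $(\lambda',C^c)$, so that $\nu+\one_S$ is $\lambda'$ or $\mu'+\one$. Fix $j\notin S$ and $l\ge0$, and write $a=a_{jl}(\nu)$ and $\tilde a=a_{jl}(\nu+\one_S)$. The indices $m$ with $a<m-j\le\tilde a$ are exactly the $m\in S$ with $m>j$ and $\nu_m=\nu_j-l-1$. For these we have $y_j/y_m=q^{m-j}t^{l+1}$, so \eqref{eq:tel} gives
\[
\prod_{a<m-j\le\tilde a}h(y_j/y_m)=\frac{b(a,l)}{b(\tilde a,l)}.
\]
Every $m\in S$ with $m>j$ arises from exactly one $l\ge0$, because $\nu_m+1\le\nu_j$. Now multiply over all $l\ge0$ and $j\notin S$. The left side becomes $A(\nu,S)$, and the right side becomes $\psi_{\lambda/\mu}$ or $\varphi_{\lambda/\mu}$ by \eqref{eq:pieri}.
\end{proof}

For example, $\psi_{(2)/(1)}=h(qt)=b(0,0)/b(1,0)$, while $\varphi_{(2)/(1)}=\prod_{a\ge1}h(q^at)=b(0,0)$.

\section{Commutation relations}\label{sec:commutation}

\subsection{Some lemmas}

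For indeterminates $y_1,\ldots,y_n$ and any integer $r$, define the symmetric rational function
\[
R^n_r=\sum_{\substack{I\subseteq\{1,\ldots,n\}\\|I|=r}}\ \prod_{i\in I,\ j\notin I}h(y_j/y_i).
\]

\begin{lemma}[Ruijsenaars]\label{palindrome}
$R^n_r=R^n_{n-r}$.
\end{lemma}

\begin{proof}
We use induction on $n$, the cases $n\le1$ being clear. As a function of $y_1$, the sum $R^n_r$ has at most simple poles, at $y_1=y_k$, $y_1=ty_k$ and $y_1=y_k/t$ for $k\ge2$. A function symmetric in $y_1$ and $y_k$ cannot have a simple pole along $y_1=y_k$, so poles of the first kind are absent.

The pole at $y_1=ty_k$ comes from the factor $h(y_1/y_k)$ in the terms with $k\in I$ and $1\notin I$. In such a term, any third index $i$ interacts with $1$ and $k$ through $h(y_1/y_i)$ if $i\in I$, and through $h(y_i/y_k)$ if $i\notin I$. At $y_1=ty_k$ these two factors are equal, by \eqref{eq:h}. The residue is therefore $R^{n-2}_{r-1}$, in the remaining variables, times a factor independent of $r$. By induction it is invariant under $r\mapsto n-r$. So $R^n_r-R^n_{n-r}$ has no pole at $y_1=ty_k$, and by symmetry it has none at $y_k=ty_1$.

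Finally, the value of $R^n_r$ at $y_1=\infty$ is $R^{n-1}_r+R^{n-1}_{r-1}$, which by induction is also invariant under $r\mapsto n-r$. Thus $R^n_r-R^n_{n-r}$ has no poles and vanishes at infinity, so it is zero.
\end{proof}

For $\nu,\rho\in\mathbb{Z}^N$, let
\[
M_{r,s}(\nu,\rho)=\sum A(\nu,S)\,A(\nu+\one_S,S'),
\]
where the sum is over $S,S'\subseteq\{1,\ldots,N\}$ with $|S|=r$, $|S'|=s$ and $\nu+\one_S+\one_{S'}=\rho$.

\begin{lemma}\label{swap}
$M_{r,s}(\nu,\rho)=M_{s,r}(\nu,\rho)$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\rho-\nu$ and $y_j=q^{-j}t^{\nu_j}$. We may assume that all $\varepsilon_j\in\{0,1,2\}$ and that $\sum\varepsilon_j=r+s$. Let $L=\{j:\varepsilon_j=1\}$ and $e=\#\{j:\varepsilon_j=2\}$. The terms of $M_{r,s}$ correspond to the subsets $I=S\cap L$ of $L$ of size $r-e$.

A pair $j<m$ contributes a factor at each step in which $j$ rests and $m$ moves. It contributes nothing if $\varepsilon_j=2$ or $\varepsilon_m=0$. The other values of $(\varepsilon_j,\varepsilon_m)$ are as follows.
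\begin{itemize}
\item For $(0,2)$, the contribution does not involve $I$.
\item For $(0,1)$ and $(1,2)$, there is exactly one such step. Before it the two particles have moved equally often, so the factor is $h(y_j/y_m)$ for every $I$.
\item For $(1,1)$, the factor is $h(y_j/y_m)$ if $m\in I$ and $j\notin I$. It is $h(ty_j/y_m)=h(y_m/y_j)$ if $j\in I$ and $m\notin I$. Otherwise there is no factor.
\end{itemize}
Hence $M_{r,s}(\nu,\rho)$ is $R^{|L|}_{r-e}$, evaluated at $(y_j)_{j\in L}$, times a factor depending only on $\nu$ and $\rho$. Since $(r-e)+(s-e)=|L|$, Lemma \ref{palindrome} applies.
\end{proof}

\subsection{Adding and removing strips}

With $N$ particles, adding a strip commutes exactly with removing one. For partitions there is a correction, because the last few particles may dip below zero and then return. This correction is the factor $K$.

\begin{proposition}\label{local}
For all partitions $\alpha$ and $\beta$,
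\[
\boxed{\sum_{\alpha,\beta\rightharpoonup\lambda}\varphi_{\lambda/\alpha}\psi_{\lambda/\beta}\,u^{|\lambda/\alpha|}v^{|\lambda/\beta|}
=K(uv)\sum_{\mu\rightharpoonup\alpha,\beta}\psi_{\alpha/\mu}\varphi_{\beta/\mu}\,v^{|\alpha/\mu|}u^{|\beta/\mu|}.}
\]
\end{proposition}

\begin{proof}
We compare the coefficients of $u^sv^r$. Both vanish unless $|\alpha|+s=|\beta|+r$, so assume this. Let $n=\max(\alpha_1,\beta_1)$ and $N\ge n+r+s$. Truncate all sequences to $N$ entries, and take $\nu=\beta'$ and $\rho=\alpha'+\one$. By Lemma \ref{swap},
\[
M_{r,N-s}(\nu,\rho)=M_{N-s,r}(\nu,\rho).
\]
If $\nu+\one_S$ is not weakly decreasing, then $\nu_j=\nu_{j+1}$ for some $j\notin S$ with $j+1\in S$, and $A(\nu,S)$ contains the factor $h(q)=0$. We discard these terms. The remaining terms on each side will be indexed by a finite set independent of $N$, so we may let $N\to\infty$ term by term.

\emph{Left hand side.} Here $\nu+\one_S=\lambda'$, where $\lambda$ is any partition with $\alpha,\beta\rightharpoonup\lambda$ and $|\lambda/\beta|=r$. By Lemma \ref{pairs}, the first step has weight $\psi_{\lambda/\beta}$. The weight of the second is the product for $\varphi_{\lambda/\alpha}$ cut off at $m\le N$. The limit is therefore the coefficient of $u^sv^r$ on the left of the proposition.

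\emph{Right hand side.} Here $\kappa=\nu+\one_S-\one$ is obtained by lowering $s$ entries of $\beta'$ by one. As $\kappa$ is weakly decreasing, it has the form
\[
\kappa=(\mu'_1,\ldots,\mu'_{N-k},\underbrace{-1,\ldots,-1}_{k}),
\qquad \mu\rightharpoonup\beta,\quad |\beta/\mu|=s-k.
\]
The second step must take $\kappa$ to $\alpha'$. This is possible exactly when $\mu\rightharpoonup\alpha$, and then $|\alpha/\mu|=r-k$. Let $E=\{N-k+1,\ldots,N\}$.

In the first step the resting particles are $C_{\beta/\mu}\cup E$. No moving particle comes after an element of $E$, so the weight is the product for $\varphi_{\beta/\mu}$ cut off at $m\le N-k$.

In the second step the moving particles are $C_{\alpha/\mu}\cup E$. The factors with $m\in C_{\alpha/\mu}$ give $\psi_{\alpha/\mu}$. Now take $m=N-k+d\in E$, where $1\le d\le k$. Its factors with $j\le n$ tend to $1$. By \eqref{eq:tel}, its other factors give
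\[
\prod_{n<j\le N-k}h(q^{m-j}t)=\frac{b(d-1,0)}{b(m-n-1,0)}\longrightarrow\frac{1-tq^{d-1}}{1-q^d}.
\]
So the term indexed by $(k,\mu)$ tends to $\frac{(t;q)_k}{(q;q)_k}\psi_{\alpha/\mu}\varphi_{\beta/\mu}$. By \eqref{eq:K}, these limits sum to the coefficient of $u^sv^r$ on the right of the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Rotation}

For now let $w,x_1,\ldots,x_T$ be independent variables, and define the power series
\[
Z(\pi;x)=\sum_{\cc\in\CPP(\pi)}W_\cc\,w^{|\mu^0|}x_1^{d_1}\cdots x_T^{d_T},
\]
where $d_k$ is the number of boxes in the strip between $\mu^{k-1}$ and $\mu^k$. We think of each letter $\pi_k$ as carrying the variable $x_k$. There are two moves.
\begin{enumerate}
\item If $\pi_k\pi_{k+1}=10$, we may exchange these two letters, together with their variables, and extract a factor $K(x_kx_{k+1})$. This is Proposition \ref{local} applied to the sum over $\mu^k$.
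\item If $\pi_1=0$, we may move this letter to the end of the string and multiply its variable by $w$. This holds because $|\mu^0|=|\mu^1|+d_1$.
\end{enumerate}

\subsection{The proof}

Bring all the zeros to the front by the first move, send them to the end by the second, and return them to their original places by the first. A zero at position $j$ passes the ones at positions $i<j$ before its variable is multiplied by $w$, and those at positions $i>j$ afterwards. Put $x_{ij}=x_ix_j$ for $i<j$, and $x_{ij}=wx_ix_j$ for $i>j$. We obtain
\[
Z(\pi;x)=\prod_{\pi_i>\pi_j}K(x_{ij})\cdot Z(\pi;x^{(1)}),
\]
where $x^{(n)}$ denotes $x$ with the variable of every zero multiplied by $w^n$.

Modulo $w^n$, a term of $Z(\pi;x^{(n)})$ survives only if no step of $\cc$ removes a box. Since $\mu^0=\mu^T$, such a $\cc$ is constant, and then $W_\cc=1$. Hence $Z(\pi;x^{(n)})$ tends $w$-adically to $\sum_\mu w^{|\mu|}=\prod_{n\ge0}(1-w^{n+1})^{-1}$. Iterating the last display gives
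\begin{equation}\label{eq:final}
Z(\pi;x)=\prod_{n\ge0}\Bigl(\frac1{1-w^{n+1}}\prod_{\pi_i>\pi_j}K(x_{ij}w^n)\Bigr).
\end{equation}

It remains to substitute
\[
w=z_1\cdots z_T,\qquad
x_k=\begin{cases}(z_1\cdots z_{k-1})^{-1}&\text{if }\pi_k=1,\\ z_1\cdots z_{k-1}&\text{if }\pi_k=0.\end{cases}
\]
Every monomial in \eqref{eq:final} has the same total degree in the variables of the ones as in those of the zeros. The substitution is injective on such monomials, so it only renames them. It sends $x_{ij}$ to $z_{ij}$. In the term indexed by $\cc$, the exponent of $z_p$ becomes
\[
|\mu^0|+\sum_{k>p}\bigl(|\mu^{k-1}|-|\mu^k|\bigr)=|\mu^p|.
\]
This proves Theorem \ref{main}. \qed

\section{Conclusion}

We have derived the refined $(q,t)$-Borodin identity from the arm and leg definition of its weight. The Cauchy identity for Macdonald's tableau sums comes out along the way, as the case $w=0$, $\pi=1\cdots10\cdots0$ of \eqref{eq:final}.

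The argument is not bijective, and the bijective problem raised in \cite{Lan,SV} is not settled here. The one non-trivial equality of sums which it needs is Lemma \ref{palindrome}. Is there a natural probabilistic bijection between subsets of size $r$ and subsets of size $n-r$ which proves that lemma?

\begin{thebibliography}{BDKK23}

\bibitem[BDKK23]{BDKK} N. Belousov, S. Derkachov, S. Kharchev and S. Khoroshkin, \emph{Hypergeometric identities related to Ruijsenaars systems}, arXiv:2303.07350.

\bibitem[Bor07]{Bor} A. Borodin, \emph{Periodic Schur process and cylindric partitions}, Duke Math. J. 140 (2007), 391--468.

\bibitem[CSV11]{CSV} S. Corteel, C. Savelief and M. Vuleti\'c, \emph{Plane overpartitions and cylindric partitions}, J. Combin. Theory Ser. A 118 (2011), 1239--1269.

\bibitem[FS24]{FS} G. Frieden and F. Schreier-Aigner, \emph{$qt$RSK$^*$: A probabilistic dual RSK correspondence for Macdonald polynomials}, arXiv:2403.16243.

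\bibitem[GHT99]{GHT} A. M. Garsia, M. Haiman and G. Tesler, \emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. 42 (1999), B42m.

\bibitem[GK97]{GK} I. M. Gessel and C. Krattenthaler, \emph{Cylindric partitions}, Trans. Amer. Math. Soc. 349 (1997), 429--479.

\bibitem[GR04]{GR} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

\bibitem[Kos20]{Kos} S. Koshida, \emph{Free field theory and observables of periodic Macdonald processes}, arXiv:2001.04607.

\bibitem[Lan13]{Lan} R. Langer, \emph{Cylindric plane partitions, Lambda determinants, Commutants in semicircular systems}, PhD thesis, Universit\'e Paris-Est, 2013, arXiv:2110.12629. See also arXiv:1204.4583.

\bibitem[LSW09]{LSW} R. Langer, M. J. Schlosser and S. O. Warnaar, \emph{Theta functions, elliptic hypergeometric series, and Kawanaka's Macdonald polynomial conjecture}, SIGMA 5 (2009), 055.

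\bibitem[Mac95]{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Oka10]{Oka} S. Okada, \emph{$(q,t)$-deformations of multivariate hook product formulae}, J. Algebraic Combin. 32 (2010), 399--416.

\bibitem[Rui87]{Rui} S. N. M. Ruijsenaars, \emph{Complete integrability of relativistic Calogero--Moser systems and elliptic function identities}, Comm. Math. Phys. 110 (1987), 191--213.

\bibitem[SV26]{SV} F. Schreier-Aigner and J. Valencia-Porras, \emph{Equivalence of a $(q,t)$-RSK and a $(q,t)$-Bender--Knuth involution}, arXiv:2612.11946.

\end{thebibliography}

\end{document}
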